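# Maximum spectral radius for a given degree sequence: small cores, threshold cores, and hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bıyıkoğlu and Leydold showed that a connected graph of maximum spectral radius for its degree sequence has a breadth-first ordering with non-increasing degrees. This determines the extremal trees, and later work treated cyclomatic number c ≤ 3. We treat every c. Every extremal graph arises by an explicit rule from a graph with at most 2c+1 vertices, and this bound is sharp. Under an explicit degree condition, satisfied by almost all sequences for each fixed c, the extremal graphs belong to a list indexed by the partitions of c into distinct parts. Every entry of the list is needed, and a strict majorization theorem holds. Finally, recognizing extremal graphs is coNP-complete, so no efficiently testable characterization exists in general unless P = NP.

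## 1. Introduction

Graphs are finite and simple, and [n] = {1,…,n}. We write λ(G) for the spectral radius of the adjacency matrix A(G). Let π = (d₁ ≥ … ≥ dₙ), n ≥ 2, be the degree sequence of a connected graph. Its *cyclomatic number* c is defined by Σdᵢ = 2(n+c−1). Let Λ(π) be the largest spectral radius of a connected graph with degree sequence π, and call the graphs attaining it *extremal*. For c ≥ 1, the *core* of a connected graph is what remains after repeatedly deleting leaves.

### Known results

The main theorem of Bıyıkoğlu and Leydold can be stated as follows.

**Theorem BL** [2]. *Let G be extremal for π, with positive unit Perron vector f. Its vertices can be labelled 1,…,n so that:*

- *f₁ ≥ … ≥ fₙ, and vertex i has degree dᵢ;*
- *the least neighbour p(j) of each j > 1 satisfies p(j) < j, and p is non-decreasing.*

We call such a labelling *standard*. For trees it determines G. For c = 3 the condition is already not sufficient [2].

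The extremal graphs were later described for c = 1 by Belardo, Li Marzi, Simić and Wang [1], for c = 2 (see [7, 9]), and for c = 3 by Liu [10]. Huang and Liu [7] treated joins of cliques with graphs having c ≤ 2. For arbitrary c, the best results I know are further necessary conditions, such as Lemma 4 below. The general problem is posed in [14, Section 1]. If only n and c are prescribed, two candidate graphs suffice, by recent work of Stevanović [12].

Write σ ◁ π if σ ≠ π, the sequences have the same length and sum, and each partial sum of σ is at most the corresponding partial sum of π. The implication σ ◁ π ⇒ Λ(σ) < Λ(π) holds for trees [2] and for c ≤ 2, but fails for c = 3. For general c it is known under additional restrictions on the pair of sequences; see [7, 11].

### New results

Let K be a connected graph on [k]. Add the vertices j = k+1,…,n in turn, joining j to the least i < j whose current degree is less than dᵢ. If this process ends with every vertex i having degree dᵢ, we call the result the *greedy extension* of K. The extremal tree of [2] is the greedy extension of a single vertex.

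**Theorem 1.** *Let G be extremal for π, where c ≥ 1.*

*(a) If dₙ = 1, then in a standard labelling the core of G has vertex set [k] with k ≤ 2c+1, and G is its greedy extension.*

*(b) If dₙ ≥ 2, then G is obtained from a graph with at most 2c+1 vertices by subdividing a single edge zero or more times.*

*In both parts, the bound 2c+1 is best possible for every c.*

Spectral radii of graphs can be compared exactly in polynomial time, by root isolation for integer polynomials. The small graphs in Theorem 1 have at most 3c edges. Hence all extremal graphs can be found, up to isomorphism, in time (c+1)^{O(c)} n^{O(1)}.

For most sequences we can say exactly which cores occur. A graph T on {2,3,…} is *shifted* if ij ∈ E(T), 2 ≤ i′ < i and i′ ≠ j imply i′j ∈ E(T). Let 𝒮_c be the set of shifted graphs with c edges. Listing the number of larger neighbours of each vertex gives a bijection between 𝒮_c and the partitions of c into distinct parts. Thus |𝒮_c| = q(c) = e^{Θ(√c)}, where q(c) = 1, 1, 1, 2, 2, 3, 4, 5, 6 for c = 0,…,8.

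The non-isolated vertices of T ∈ 𝒮_c form an interval {2,…,k} with k ≤ c+2; put k = 1 if c = 0. Joining vertex 1 to all of them gives a threshold graph K_T on [k]. A shifted graph is determined by its degree sequence, so the graphs K_T are pairwise non-isomorphic.

Call a non-increasing sequence of n ≥ c+2 positive integers with sum 2(n+c−1) **ample** if

dₙ = 1, d₁ ≥ c+1, and dᵢ ≥ 1 + deg_T(i) for all T ∈ 𝒮_c and 2 ≤ i ≤ n.

The last condition holds whenever dᵢ ≥ 1 + min{c, ⌊2c/(i−1)⌋} for 2 ≤ i ≤ c+2. By Lemma 6, for ample π each K_T has a greedy extension, denoted G(π,T).

Every tree sequence is ample. In general, a non-ample sequence of length n ≥ c+2 has dₙ ≥ 2 or d_{c+2} ≤ c. For fixed c there are only polynomially many such sequences, out of e^{Θ(√n)} in total.

**Theorem 2.** *Let c ≥ 0.*

*(a) If π is ample, every extremal graph for π is isomorphic to one of the q(c) graphs G(π,T), T ∈ 𝒮_c.*

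*(b) If π is ample and σ ◁ π is the degree sequence of any connected graph, then Λ(σ) < Λ(π).*

*(c) For each T ∈ 𝒮_c there are infinitely many ample π for which G(π,T) is the unique extremal graph.*

The case c = 0 gives both tree theorems of [2]. The sequence (4,4,3,3,2,1,1), used in [2] to show that Theorem BL is not sufficient, is ample. The two graphs drawn there are exactly our two candidates.

Finally, the general problem is intractable when c is allowed to grow.

**Theorem 3.** *Deciding whether a connected graph is extremal for its degree sequence is coNP-complete. Finding an extremal graph for a given degree sequence is NP-hard. For each fixed ε > 0, both statements remain true under the restrictions d₁ = n−1 and c ≤ n^ε.*

Thus Theorem BL cannot be completed to a polynomial-time necessary and sufficient condition unless P = NP.

To my knowledge, Theorems 1 and 2 are new for general c, and Theorem 3 is the first hardness result for this problem. Erdős and Miklós [6] proved hardness of realization problems in which second-order degree data are also part of the input.

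## 2. Preliminaries

In Sections 2 and 3, G is extremal, has Perron vector f, and carries a standard labelling. Each initial segment [j] then induces a connected graph.

Suppose G′ is a connected graph on the same vertices with the same degree sequence. Call

Σ_{xy∈E(G′)} f_x f_y − Σ_{xy∈E(G)} f_x f_y

the *gain*. If the gain is nonnegative, Rayleigh's principle and extremality give A(G′)f = λ(G)f = A(G)f. Hence:

**(R)** A change that preserves connectivity and the degree sequence, and has nonnegative gain, cannot alter the sum of f over the neighbours of any vertex.

The next lemma is known; see [7, Section 3]. We include a proof for completeness.

**Lemma 4.** *In (ii) and (iii), assume c ≥ 1 and let K be the core of G.*

*(i) If deg_G(u) > deg_G(v), then f_u > f_v.*

*(ii) If u ∈ K and v ∉ K, then f_u > f_v.*

*(iii) If u,v ∈ K and deg_K(u) > deg_K(v), then f_u > f_v.*

*Proof.* In a connected graph, fix a shortest u–v path. Each of u and v has exactly one neighbour on it. So u has at least deg(u) − deg(v) neighbours that are off the path and not adjacent to v. Call these neighbours *movable*.

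(i) If f_u ≤ f_v, transfer deg(u) − deg(v) movable neighbours from u to v. This contradicts (R).

(ii) We first show that f_v < f_y whenever v ∉ K and y lies on a cycle, by induction from the leaves towards K. For a leaf v, use (i). Otherwise v has a neighbour v′ farther from K. Since v has at most one neighbour in K, there is a cycle edge xy with xv ∉ E(G). By induction f_x > f_{v′}. If f_v ≥ f_y, replace xy, vv′ by xv, yv′. The graph stays connected, the gain is (f_v−f_y)(f_x−f_{v′}) ≥ 0, and the neighbour sum at v changes. This contradicts (R).

A core vertex on no cycle separates two vertices that lie on cycles. It precedes at least one of them, because initial segments are connected. This proves (ii).

(iii) Suppose f_u ≤ f_v. By (i), deg_G(u) ≤ deg_G(v), so v has a neighbour w ∉ K. Let x be a movable neighbour of u in K. Replacing ux, vw by vx, uw preserves connectivity and has gain (f_v−f_u)(f_x−f_w) ≥ 0. By (ii) it changes the neighbour sum at u, contradicting (R). ∎

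We also use the following observation.

**(G)** Suppose a graph on [n] has degrees dᵢ, the set [k] induces a connected graph, and each j > k has exactly one smaller neighbour p(j), with p non-decreasing. Then the graph is the greedy extension of its subgraph on [k].

Indeed, when j is added, every i < p(j) already has all its neighbours, whereas p(j) does not.

## 3. Proof of Theorem 1

**Lemma 5.** *Let K be connected, with minimum degree at least 2 and cyclomatic number c. Suppose there is a vertex u such that, for every vertex y ∉ N[u] of degree 2, both neighbours of y lie in N(u) and have degree at least 3. Then |V(K)| ≤ 2c+1.*

*Proof.* Let B be the set of degree-2 vertices outside N[u], and let A be the set of neighbours of u of degree at least 3. Then

2|B| ≤ Σ_{v∈A}(deg v − 1) ≤ 2 Σ_{v∈A}(deg v − 2).

Every vertex outside N[u] ∪ B has degree at least 3. Therefore

2c − 2 = Σ_v (deg v − 2) ≥ (deg u − 2) + |B| + (|V(K)| − 1 − deg u − |B|) = |V(K)| − 3. ∎

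### Part (a)

By Lemma 4(ii), the core K has vertex set [k] for some k. A vertex j > k lies on no cycle and [j−1] is connected, so j has exactly one smaller neighbour. By (G), the graph G is the greedy extension of K.

Among the core vertices with a neighbour outside K, choose u with f_u largest. Let w ∉ K be a neighbour of u. Let y ≠ u satisfy deg_K(y) = 2. We claim that

N_K(y) ⊆ N_K[u]. (1)

First, f_y ≤ f_u. This follows from the choice of u if y has a neighbour outside K, and from Lemma 4(i) otherwise.

Second, the core edges at y are not bridges. Otherwise, following the degree-2 vertices of K in both directions from y, we reach two vertices of core degree at least 3 that are separated by y. Both precede y by Lemma 4(iii), contradicting the connectivity of [y−1].

Now suppose x ∈ N_K(y) ∖ N_K[u]. Replace xy, uw by xu, yw. The graph stays connected because xy is not a bridge. The gain is (f_u−f_y)(f_x−f_w) ≥ 0, and the neighbour sum at u changes because f_x > f_w. This contradicts (R) and proves (1).

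If moreover y ∉ N_K[u], each core neighbour x of y lies in N_K(u). Also deg_K(x) ≥ 3, since otherwise (1) applied to x would give y ∈ N_K[u]. Lemma 5 gives k ≤ 2c+1.

### Part (b)

If dₙ ≥ 3, then n ≤ Σ(dᵢ−2) = 2c−2. If d₁ = 2, then G is a cycle, obtained by subdividing one edge of a triangle. So assume d₁ > dₙ = 2.

A *thread* is a path with at least one interior vertex whose interior vertices have degree 2 and whose ends have degree at least 3. We allow the two ends to coincide. Let P be the thread containing vertex n, and let u be an end of P.

For each degree-2 vertex y outside P we have f_u > f_y ≥ fₙ. Walking along P from u to n, we therefore find consecutive vertices a, b with

f_a > f_y ≥ f_b. (2)

Here b is interior to P, and a is either u or interior to P.

*Step 1. Every degree-2 vertex y outside P lies in a triangle, and f_x ≥ f_y for both its neighbours x.*

Take a thread Q ≠ P and an interior vertex y of Q with f_y least. Its neighbours x, x′ satisfy f_x, f_{x′} ≥ f_y, by this choice and Lemma 4(i). Suppose xx′ ∉ E(G). Delete y, add xx′, and reinsert y by subdividing the edge ab from (2). This preserves connectivity and all degrees. The gain is

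(f_x−f_y)(f_{x′}−f_y) + (f_a−f_y)(f_y−f_b) ≥ 0,

and the neighbour sum at b changes. This contradicts (R), so xx′ ∈ E(G).

Thus either y is the only interior vertex of Q, or Q is a triangle with two interior vertices. In the latter case they have equal f-values by symmetry. This proves Step 1.

*Step 2. If such a vertex y is not adjacent to u, then each neighbour x of y is adjacent to u and has degree at least 3.*

Take a, b as in (2). Neither x nor y equals u or is interior to P. So x, y, a, b are distinct, and yb ∉ E(G).

Suppose xa ∉ E(G), and replace xy, ab by xa, yb. The graph stays connected, because x and y remain joined through the third vertex of their triangle. The gain is (f_a−f_y)(f_x−f_b) ≥ 0, and the neighbour sum at b changes. This contradicts (R), so xa ∈ E(G).

If a ≠ u, each neighbour of a is u or is interior to P, but x is neither. Hence a = u. So x is adjacent to u, to y, and to the third vertex of the triangle. These three vertices are distinct, because y is not adjacent to u. This proves Step 2.

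Now shorten P to one interior vertex if its ends are distinct, and to two if they coincide. The remaining interior vertices of P are adjacent to u. By Step 2, the resulting graph satisfies the hypothesis of Lemma 5. We recover G from it by subdividing one edge, which proves (b).

### Sharpness

The sequence with one entry 2c and 2c further entries 2 is realized only by c triangles sharing a vertex. This graph has 2c+1 vertices and is not a proper subdivision of a simple graph. Attaching a leaf at the common vertex gives the only realization of (2c+1,2,…,2,1), and its core has 2c+1 vertices. ∎

## 4. Proof of Theorem 2

For a graph J on positive integers, let e_J(a,b) be the number of ordered pairs (i,j) with i ≤ a, j ≤ b and ij ∈ E(J). These are the corner sums that define the Bruhat order on (0,1)-matrices [3]. Put D_a = d₁ + … + d_a.

**Lemma 6.** *Let π be ample and T ∈ 𝒮_c. Then G\* = G(π,T) exists. For 1 ≤ a ≤ b ≤ n,*

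e_{G\*}(a,b) ≥ min{ D_a, a + b − 2 + e_T(a,b) }.

*Proof.* Put t₁ = d₁ and tᵢ = dᵢ − deg_T(i) for i ≥ 2. Then tᵢ ≥ 1 and Σtᵢ = 2n−2. Define

β₀ = 1, β_a = t₁ + … + t_a − a + 2 (1 ≤ a ≤ n).

This sequence is non-decreasing, with β₁ = d₁+1 and βₙ = n. All edges of T lie within {2,…,d₁+1}.

We check that β_a > a for 1 ≤ a < n.

- If a ≤ d₁, then β_a ≥ β₁ > a.
- If a > d₁ and d_{a+1} ≤ 2, then β_a = n − Σ_{i>a}(dᵢ−1) ≥ a+1, because dₙ = 1.
- If a > d₁ and d_{a+1} ≥ 3, then a ≥ 4. Since 𝒮_c contains the star with c edges, d₁ ≥ d₂ ≥ c+1. Hence β_a − a = Σ_{i≤a}(dᵢ−2) − 2c + 2 ≥ a − 2 > 0.

Give each vertex a the children β_{a−1}+1,…,β_a. Every j > 1 then has exactly one parent, which is smaller than j. So this defines a tree R with degrees tᵢ. The edges of T join children of 1, so R ∪ T is a simple graph with degrees dᵢ. By (G), it is the greedy extension G\* of K_T.

If b ≤ β_a, the pairs counted by e_R(a,b) are the a−1 pairs (i, parent of i) with 2 ≤ i ≤ a and the b−1 pairs (parent of j, j) with 2 ≤ j ≤ b. Thus e_{G\*}(a,b) = a+b−2+e_T(a,b).

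If b > β_a, all neighbours of vertices of [a] lie in [b], so e_{G\*}(a,b) = D_a. ∎

**Lemma 7.** *Let π be ample. Let G be a connected graph on [n] whose degree sequence σ satisfies σ = π or σ ◁ π. Then there is T ∈ 𝒮_c such that e_G(a,b) ≤ e_{G(π,T)}(a,b) for all a,b ∈ [n].*

*Proof.* Choose a spanning tree S of G containing all edges at vertex 1. The other c edges form a graph H on {2,…,n}.

As long as possible, replace an edge ij of this graph by a non-edge i′j with 2 ≤ i′ < i and i′ ≠ j. No corner sum decreases. The process ends at some T ∈ 𝒮_c with e_H ≤ e_T.

By symmetry assume a ≤ b. The number e_S(a,b) is at most the number of edges of S inside [a] plus the number inside [b]. Since S is a tree, this is at most a+b−2. Hence

e_G(a,b) ≤ a + b − 2 + e_T(a,b).

Also e_G(a,b) ≤ Σ_{i≤a} deg_G(i) ≤ D_a. Now apply Lemma 6. ∎

### Parts (a) and (b)

Let σ = π or σ ◁ π. Let G be extremal for σ, with a standard labelling and unit Perron vector f. Take G\* = G(π,T) from Lemma 7.

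Put α_a = f_a − f_{a+1} ≥ 0, where f_{n+1} = 0. Then f = Σ_a α_a **1**_{[a]}, so

Λ(σ) = Σ_{a,b} α_a α_b e_G(a,b) ≤ Σ_{a,b} α_a α_b e_{G\*}(a,b) = fᵀA(G\*)f ≤ λ(G\*) ≤ Λ(π).

It remains to show that Λ(σ) = Λ(π) forces σ = π and G = G\*.

Assume equality. Then G\* is extremal with Perron vector f, and e_G(a,b) = e_{G\*}(a,b) whenever α_aα_b > 0. Call a maximal set on which f is constant a *level*. By inclusion–exclusion:

(∗) G and G\* have the same number of edges inside each level and between any two levels.

By Lemma 4(i), degrees are constant on levels in each of the two graphs. Together with (∗), this gives σ = π. If c = 0, both graphs are the greedy extension of a single vertex, by (G), so they are equal.

Let c ≥ 1. The core of G\* is K_T, with vertex set [k]. Apply Lemma 4 to G\*. By (ii), [k] is a union of levels. By (iii), two vertices i < j in one of these levels have equal degree in K_T. Since T is shifted,

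N_{K_T}(j) ∖ {i} ⊆ N_{K_T}(i) ∖ {j},

so these two sets are equal. Hence in K_T each level is a clique or an independent set, and two levels are joined either completely or not at all.

By (∗), the subgraph of G induced on [k] is therefore K_T. This subgraph is connected, has minimum degree at least 2, and has the same cyclomatic number as G. So it is the core of G. Theorem 1(a) now gives G = G\*.

### Part (c)

The case c = 0 follows from (a), so let c ≥ 1. Regard T as a graph on I = {2,…,c+2}.

We use the usual weight representation of threshold graphs [4]: there are reals s₂ > … > s_{c+2} such that ij ∈ E(T) if and only if sᵢ+sⱼ > 0. Indeed, in a shifted graph on an interval, either the first vertex is adjacent to all others or the last is isolated. Remove that vertex, use induction, and give it a sufficiently large positive or negative weight, respectively.

Put wᵢ = Ce^{sᵢ}, with C so large that all wᵢ > 1. Then T is the unique graph on I with c edges that maximizes the sum of wᵢwⱼ over its edges.

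For a large integer M, let d₁ = M and dᵢ = ⌊(1−1/wᵢ)M⌋ for i ∈ I. Append as many 1's as are needed to make the cyclomatic number c. The resulting sequence π is ample.

Fix T′ ∈ 𝒮_c. In G(π,T′), vertex 1 is adjacent to all of I and to M−c−1 leaves. Each i ∈ I is adjacent to ℓᵢ = (1−1/wᵢ)M + O(1) leaves. The graph is a disjoint union of stars together with O(1) further edges, so its spectral radius is λ = √M + O(1).

Normalize its Perron vector by f₁ = 1 and put gᵢ = λfᵢ. Eliminating the leaves from the eigenvalue equations gives

λ² = M − c − 1 + Σ_{i∈I} gᵢ,

(1 − ℓᵢ/λ²) gᵢ = 1 + λ⁻¹ Σ_{j∈N_{T′}(i)} gⱼ (i ∈ I).

Since 1 − ℓᵢ/λ² → 1/wᵢ > 0, the second equation, applied to the largest gᵢ, shows that the gᵢ are bounded. The first then gives λ² = M + O(1). Thus 1 − ℓᵢ/λ² = 1/wᵢ + O(1/M), and

gᵢ = wᵢ + M^{−1/2} wᵢ Σ_{j∈N_{T′}(i)} wⱼ + O(1/M).

Consequently

λ² = M − c − 1 + Σ_{i∈I} wᵢ + 2M^{−1/2} Σ_{ij∈E(T′)} wᵢwⱼ + O(1/M).

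For all large M, this is largest only for T′ = T. Part (a) completes the proof. ∎

## 5. Proof of Theorem 3

Non-extremality is certified by a connected graph with the same degree sequence and larger spectral radius. So recognition is in coNP.

For hardness we reduce from EXACT COVER, which is NP-complete [8]. We first pass from spectral radii to walk counts. We then show that a degree sequence can encode a quadratic optimization problem. Finally, we express EXACT COVER as such a problem.

### 5.1 From spectral radius to walks

Let W_k(H) = **1**ᵀA(H)^k**1**. If H has degrees d_v, then W₀, W₁, W₂ depend only on these degrees, while

W₃(H) = 2 Σ_{uv∈E(H)} d_u d_v, W₄(H) = Σ_u ( Σ_{v∈N(u)} d_v )².

Comparing spectral radii through walk series is a known technique; see [5, 13]. We need a version with polynomial bounds. Let Ĥ be obtained from H by adding M isolated vertices and then one vertex adjacent to all others.

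**Lemma 8.** *Let H and H′ have N vertices and the same degree sequence, and let M ≥ 9N¹². If (W₃(H),W₄(H)) is lexicographically larger than (W₃(H′),W₄(H′)), then λ(Ĥ) > λ(Ĥ′).*

*Proof.* Both spectral radii are at least √M ≥ 3N⁶. For x ≥ 3N⁶ put

Φ_H(x) = **1**ᵀ(xI − A(H))⁻¹**1** = Σ_{k≥0} W_k(H) x^{−k−1}.

The eigenvalue equations show that λ(Ĥ) is a zero of the increasing function x − M/x − Φ_H(x). The same holds for H′.

Let j ∈ {3,4} be the first index at which the walk counts differ. Since 0 ≤ W_k ≤ N^{k+1},

x^{j+1}(Φ_H(x) − Φ_{H′}(x)) ≥ 1 − N^{j+2}/(x−N) > 0.

So x − M/x − Φ_H(x) is negative at x = λ(Ĥ′), which proves the lemma. ∎

### 5.2 An encoding lemma

Let X be a set of m ≥ 2 vertices. Each u ∈ X carries integers w_u, r_u, t_u, and the w_u are distinct. For u ≠ v put

ψ(u,v) = r_u² + r_v² − (w_u − w_v)².

A graph on X is *compatible* if every pair with ψ > 0 is an edge and no pair with ψ < 0 is an edge. Fix a compatible graph F₀. Let 𝓕 be the set of compatible graphs having the same degree as F₀ at every vertex.

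**Lemma 9.** *In time polynomial in m and max_u(|w_u|+|r_u|+|t_u|), one can construct a graph H₀ that contains F₀ as an induced subgraph and has the following properties. For F ∈ 𝓕, let H_F be H₀ with F₀ replaced by F.*

*(i) Among all graphs on V(H₀) having the same degree as H₀ at every vertex, the maximizers of W₃ are exactly the graphs H_F, F ∈ 𝓕.*

*(ii) There are reals C, κ > 0 and t′_u, independent of F, with |t′_u − t_u| ≤ 1 and*

W₄(H_F) = C + κ² Σ_{u∈X} ζ_u(F)², where ζ_u(F) = Σ_{v∈N_F(u)} w_v − t′_u.

*Proof.* Let a_u = deg_{F₀}(u). Adding an integer z to every w_u and adding a_u z to every t_u does not affect the statement. So assume X = [m] and 1 ≤ w₁ < … < w_m. Put w₀ = a₀ = t₀ = 0 and κ = m³.

We assign to each vertex v its final degree d_v and a number y_v, which serves as a dual variable in the sense of linear programming. The *slack* of a pair uv is d_u d_v − y_u − y_v. For u ∈ X set

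d_u = κw_u, y_u = κ²(w_u² − r_u²)/2.

A pair in X then has slack κ²ψ(u,v)/2.

We will add two cliques, each time using the following rule.

*Padding rule.* Suppose d and y are defined on a set V₀. Add a clique of new vertices z, each joined to exactly those v ∈ V₀ with d_v > θ_z, where θ_z ∈ ℤ+½. Suppose every new d_z exceeds both 2 max_{v∈V₀}|y_v| and twice the largest new threshold θ. Put y_z = θ_z d_z. Then a pair containing a new vertex has positive slack if it is an edge, and negative slack otherwise.

To see this, note that for v ∈ V₀ the slack of zv is d_z(d_v − θ_z) − y_v, which has the sign of d_v − θ_z. For two new vertices the slack is d_z(d_{z′}/2 − θ_z) + d_{z′}(d_z/2 − θ_{z′}) > 0.

*The first clique.* Put gᵢ = κ(wᵢ − w_{i−1}). Add a clique P, partitioned into sets P₁,…,P_m with

|Pᵢ| = gᵢ − aᵢ + a_{i−1} ∈ [gᵢ/2, 3gᵢ/2].

Join u ∈ X to all of P₁ ∪ … ∪ P_u. Then u has degree κw_u, as required.

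Let L be the least integer larger than each of 6m², 6κw_m, 8 max|t_u| and 6 max_{u∈X}|y_u|. Then

μᵢ = (Lgᵢ − κ(tᵢ − t_{i−1}))/|Pᵢ| ∈ [L/2, 5L/2].

For p ∈ Pᵢ, obtain d_p by rounding μᵢ up or down to an integer congruent to im modulo m². Choose the directions so that Σ_{p∈Pᵢ} d_p is within m² of |Pᵢ|μᵢ. Then L/3 ≤ d_p ≤ 3L. Summing over i ≤ u and using κ = m³ gives

Σ_{p∈P₁∪…∪P_u} d_p = Lκw_u − κt′_u, with |t′_u − t_u| ≤ 1. (3)

The padding rule applies with V₀ = X and θ_p = κwᵢ − ½ for p ∈ Pᵢ.

*The second clique.* A vertex p ∈ Pᵢ still needs

η_p = d_p − (|P|−1) − (m−i+1)

neighbours. We have 0 ≤ η_p ≤ 3L, because d_p > 2κw_m ≥ |P| + m.

If d_p = d_{p′}, the congruences show that p and p′ lie in the same part, so η_p = η_{p′}. If d_p > d_{p′}, then d_p − d_{p′} ≥ m, so η_p > η_{p′}.

Add a clique {q₁,…,q_Z}, where Z is the least integer with Z−1 > max{6L+1, 2 max_{v∈X∪P}|y_v|}. Join qⱼ to those p with η_p ≥ j. Each p now has degree d_p. Let d_{qⱼ} be the resulting degree of qⱼ, which is at least Z−1.

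All degrees in X are smaller than all degrees in P, and η_p is an increasing function of d_p. So the neighbourhood of qⱼ in X ∪ P has the form {v : d_v > θ}, with θ ∈ ℤ+½ and θ ≤ 3L+½. The padding rule applies again. This completes H₀, and the construction takes polynomial time.

*Proof of (i).* For any graph H with degrees d_v,

W₃(H)/2 = Σ_v d_v y_v + Σ_{uv∈E(H)} (d_u d_v − y_u − y_v).

The last sum is at most the sum of all positive slacks. Equality holds exactly when H contains every pair of positive slack and no pair of negative slack. The graph H₀ attains equality, and all pairs of zero slack lie in X. This proves (i).

*Proof of (ii).* For a vertex outside X, the sum of the degrees of its neighbours does not depend on F. For u ∈ X, this sum is κ(Lw_u + ζ_u(F)) by (3). So, up to an additive constant, W₄(H_F) equals

2Lκ² Σ_u w_u ζ_u(F) + κ² Σ_u ζ_u(F)².

Finally,

Σ_u w_u ζ_u(F) = 2Σ_{uv∈E(F)} w_u w_v − Σ_u w_u t′_u.

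This does not depend on F, because W₃(H_F) does not. ∎

### 5.3 Encoding EXACT COVER

An instance consists of nonempty sets B₁,…,B_{s−1} ⊆ [h]. It asks whether some of them partition [h].

Add the set B_s = [h]. Call J ⊆ [s] a *cover* if the sets Bᵢ, i ∈ J, partition [h]. Then {s} is the only cover containing s. The instance is positive exactly when another cover exists. Let kⱼ ≥ 1 be the number of i ∈ [s] with j ∈ Bᵢ, and put

m = s + 2h + 2Σᵢ|Bᵢ|, Δ = 6sh, R = 16m³Δ.

The set X consists of the following m vertices. Each is also given a *nominal weight* w̄.

| vertex | range | w | r | w̄ |
|---|---|---|---|---|
| point xᵢ | i ∈ [s] | 4i | 0 | 0 |
| point zⱼ^± | j ∈ [h] | ±R + 4sj + 2 | 0 | ±R |
| link ℓᵢⱼ^± | i ∈ [s], j ∈ Bᵢ | ±R/2 + 2(sj+i) + 1 | ±R/2 + 2(sj−i) + 1 | ±R/2 |

We have 0 ≤ w − w̄ ≤ Δ at every vertex. The weights w are distinct, because R/2 > Δ and (i,j) ↦ sj+i is injective.

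**The pairs with ψ = 0.** Two points have ψ < 0. For two links, both values of r are odd, so r_u²+r_v² ≡ 2 (mod 4). This is not a square, so ψ ≠ 0. For the link ℓᵢⱼ^±, the numbers w−r and w+r are the weights of xᵢ and zⱼ^±. Hence the pairs with ψ = 0 are exactly

ℓᵢⱼ^± xᵢ and ℓᵢⱼ^± zⱼ^± (with matching signs).

Let F⁺ be the graph of pairs with ψ > 0. The compatible graphs are the graphs F⁺ ∪ Y, where Y is any set of pairs with ψ = 0.

**Covers.** For a cover J, define Y_J as follows.

- If i ∈ J and j ∈ Bᵢ, join ℓᵢⱼ⁺ to zⱼ⁺ and ℓᵢⱼ⁻ to xᵢ.
- If i ∉ J and j ∈ Bᵢ, join ℓᵢⱼ⁺ to xᵢ and ℓᵢⱼ⁻ to zⱼ⁻.

Every Y_J has the following degrees:

1 at each link, |Bᵢ| at xᵢ, 1 at zⱼ⁺, kⱼ−1 at zⱼ⁻. (4)

Take F₀ = F⁺ ∪ Y_{{s}}. Then 𝓕 consists of the graphs F⁺ ∪ Y for which Y has the degrees (4).

For such a Y, let δᵢ be the number of plus links minus the number of minus links joined to xᵢ in Y. Then |δᵢ| ≤ |Bᵢ| and δᵢ ≡ |Bᵢ| (mod 2).

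Suppose |δᵢ| = |Bᵢ| for every i, and put J = {i : δᵢ < 0}. The degree conditions at the links and at the points zⱼ⁺ show that J is a cover and Y = Y_J. If instead |δᵢ| < |Bᵢ| for some i, then |δᵢ| ≤ |Bᵢ|−2, so δᵢ² ≤ |Bᵢ|² − 4.

Put Ψ(Y) = Σᵢ δᵢ² + δ_s/h and γ = Σᵢ|Bᵢ|². We have shown that

- Ψ(Y) = γ + 1 if Y = Y_J for a cover J ≠ {s};
- Ψ(Y) = γ − 1 if Y = Y_{{s}};
- Ψ(Y) ≤ γ − 3 otherwise.

**The targets.** Set t_u = τ_u + Σ_{v∈N_{F⁺}(u)} w_v, where the integers τ_u are

- ±R/2 at ℓᵢⱼ^±;
- R/2 at zⱼ⁺, and −(kⱼ−1)R/2 at zⱼ⁻;
- 0 at xᵢ for i < s, and −R/(4h) at x_s.

All these data are polynomially bounded. Apply Lemma 9 to obtain H₀.

For F = F⁺ ∪ Y ∈ 𝓕, put ξ_u = Σ_{v∈N_Y(u)} w̄_v − τ_u. Then |ξ_u| = R/2 at links and ξ_u = 0 at the points zⱼ^±. Also ξ_u = δᵢR/2 at xᵢ for i < s, and ξ_u = (δ_s + 1/(2h))R/2 at x_s. Therefore

Σ_u ξ_u² = C′ + (R²/4)Ψ(Y),

with C′ independent of Y.

We have |ζ_u(F) − ξ_u| ≤ (m−1)Δ + 1 ≤ mΔ and |ξ_u| ≤ mR. It follows that

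| Σ_u ζ_u(F)² − Σ_u ξ_u² | ≤ 3m³ΔR = 3R²/16.

A difference of at least 2 in Ψ contributes at least R²/2, which exceeds twice this error. By Lemma 9(ii),

Ψ(Y) ≥ Ψ(Y′) + 2 implies W₄(H_{F⁺∪Y}) > W₄(H_{F⁺∪Y′}). (5)

**Conclusion.** Let N = |V(H₀)| and M = 9N¹² + N^{⌈2/ε⌉}, and let G₀ = Ĥ₀. This graph is constructed in polynomial time. It has a vertex adjacent to all others, and its cyclomatic number is |E(H₀)| ≤ N² ≤ |V(G₀)|^ε. Every graph with its degree sequence is isomorphic to Ĥ for some H having the same degree as H₀ at every vertex.

Suppose there is a cover J ≠ {s}. By Lemma 9(i) and (5), the graph H_{F⁺∪Y_J} has the same W₃ as H₀ and a larger W₄. By Lemma 8, G₀ is not extremal.

Suppose there is no such cover, and let H ≠ H₀ have the same degrees as H₀. Either W₃(H) < W₃(H₀), or H = H_{F⁺∪Y} with Ψ(Y) ≤ γ−3. In the second case W₃(H) = W₃(H₀), and W₄(H) < W₄(H₀) by (5). By Lemma 8, G₀ is extremal.

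So G₀ is extremal exactly when the EXACT COVER instance is negative. This proves coNP-completeness. Given any extremal graph for the degree sequence of G₀, comparing its spectral radius with λ(G₀) decides the instance. Hence finding an extremal graph is NP-hard. ∎
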